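\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{indentfirst}

\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\K}{\mathbb K}
\newcommand{\Reg}{\operatorname{Reg}}

\begin{document}

\title{Rank conditions and path counting for rings associated to graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lorensen and \"Oinert determined when a path ring or a relative Leavitt path ring, over any coefficient ring, satisfies the rank condition or the strong rank condition. We give short, self-contained proofs of their characterizations, including those of amenable and exhaustively amenable path algebras. The proofs turn on whether the number of paths of length $n$ that end at a given vertex is bounded in $n$. A bound supplies F\o lner sets, while the absence of bounds permits a greedy choice of paths that embeds two copies of the ring in one.

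\vspace{10pt}
\noindent {\bf Mathematics Subject Classification (2020)}: 16S88, 16P99, 43A07

\vspace{5pt}
\noindent {\bf Keywords}: rank condition, strong rank condition, path ring, Leavitt path ring, Cohn path ring, amenable algebra, prefix-free family.
\end{abstract}

\section{Introduction}

A directed graph $E$ with finitely many vertices and a ring $R$ give rise to a path ring $RE$ and, for each set $V$ of regular vertices, to a relative Leavitt path ring $L_R^V(E)$. The choices $V=\emptyset$ and $V=\Reg(E)$ produce the Cohn path ring and the Leavitt path ring. K.~Lorensen and J.~\"Oinert \cite{LO} found exactly when these rings satisfy the rank condition and the strong rank condition. The purpose of this paper is to prove their five theorems by a simpler method. As in their work, $R$ is arbitrary and $E$ may have infinitely many edges.

The \emph{strong rank condition} on a ring $A$ forbids monomorphisms $A^{n+1}\to A^n$ of right modules for all $n\geq 1$, and the \emph{rank condition} forbids epimorphisms $A^n\to A^{n+1}$. Write $X_V$ for the smallest hereditary, $V$-saturated set of vertices that includes every vertex lying on a cycle. (The graph terminology is reviewed in Section~2.) The relevant property of the graph is
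\[
X_V\neq E^0,\ \text{ or }\ E\text{ has an exclusive maximal cycle.}\tag{$\ast_V$}
\]
We number the theorems as in \cite{LO}. The first concerns path rings.

\begin{main}
For any ring $R$ and any directed graph $E$ with $E^0$ finite, the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item The strong rank condition holds for $RE$.
\item It holds for $R$, and the right module $(RE)^2$ does not embed in $RE$.
\item It holds for $R$, and $E$ satisfies $(\ast_\emptyset)$.
\end{enumerate}
\end{main}

The next two deal with amenability when the coefficients form a field. Here $T(Y)$ is the set of vertices that can be reached from $Y\subseteq E^0$.

\begin{main}
For any field $\K$ and any directed graph $E$ with $E^0$ finite, the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item The algebra $\K E$ is amenable.
\item The strong rank condition holds for $\K E$.
\item The right module $(\K E)^2$ does not embed in $\K E$.
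\item The graph $E$ satisfies $(\ast_\emptyset)$.
\end{enumerate}
\end{main}

\begin{main}
Suppose that $E^0$ is finite and nonempty, and put $X:=X_\emptyset$. Over any field $\K$, exhaustive amenability of $\K E$ is equivalent to the validity of one or more of the following.
\begin{enumerate}[{\rm (i)}]
\item The set $X$ is empty.
\item Some vertex of $T(E^0\setminus X)$ emits infinitely many edges.
\item Some vertex of $T(E^0\setminus X)$ lies on a cycle.
\item Some maximal cycle of $E$ is exclusive.
\end{enumerate}
\end{main}

We state the last two theorems for every $V$, which is the generality of \cite[Theorems 4.8 and 4.9]{LO}. They therefore cover Cohn path rings as well as Leavitt path rings.

\begin{main}
Let $L:=L_R^V(E)$, where $R$ is any ring, $E^0$ is finite, and $V\subseteq \Reg(E)$. The following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item The strong rank condition holds for $L$.
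\item It holds for $R$, and the right module $L^2$ does not embed in $L$.
\item It holds for $R$, and $E$ satisfies $(\ast_V)$.
\end{enumerate}
\end{main}

\begin{main}
With $L$ as in Theorem 4, the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item The rank condition holds for $L$.
\item It holds for $R$, and the right module $L^2$ is not a quotient of $L$.
\item It holds for $R$, and $E$ satisfies $(\ast_V)$.
\end{enumerate}
\end{main}

For Leavitt path algebras of finite graphs over fields, the rank condition was characterized by G.~Abrams, T.~G.~Nam, and N.~T.~Phuc \cite{ANP}, using the computation of the monoid of projective modules in \cite{AMP}. A short treatment over fields is also given by A.~Ko\c{c} and M.~\"Ozayd\i n \cite[Section~6]{KO}. P.~Ara, K.~Li, F.~Lled\'o, and J.~Wu \cite[Theorem~5.10]{ALLW} characterized the amenable unital Leavitt path algebras, and the proof of Theorems 4 and 5 in \cite{LO} adapts their argument to general coefficients. That proof uses a basis theorem for $L$, a graded uniqueness theorem, a comparison of $L$ with the corner belonging to a hereditary subgraph, and a direct product decomposition involving a quotient graph.

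None of these tools is needed here. Call a vertex \emph{thin} if the number of paths of length $n$ ending there is bounded in $n$. Condition $(\ast_V)$ turns out to say that some thin vertex lies on a cycle or outside $V$. If there is such a vertex, the paths ending at it give F\o lner sets. If there is none, we choose paths greedily, longest first, so that none is an initial segment of another (Lemma~\ref{greedy}). Multiplication by these paths embeds two copies of the ring in one. This one choice proves the necessity of the graph condition in all five theorems.

The reformulation by thin vertices and the greedy choice are the main simplifications. Several other ingredients are adapted from earlier work, although we prove everything that we use. Proposition~\ref{transfer} is a variant of \cite[Proposition~2.20]{LO}. F\o lner sets made of long paths with a common range appear in \cite{ALLW, LO}, and related counts are used for monomial algebras in \cite[Section~3]{BG} and for Ore extensions in \cite{LOre}. The module in Lemma~\ref{corner} is a version of the familiar representations on paths (see \cite{Chen, HR}). The removal of ghost edges in Lemma~\ref{descent} is a standard device going back to \cite{AA}, and \eqref{expand} is the relation underlying the graph monoid of \cite{AMP}.

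\section{Background and preliminary results}

Rings are associative and unital, and modules are right modules. An \emph{$R$-ring} is a ring $A$ equipped with a unital homomorphism $R\to A$. Elements of $A^n$ are columns, so maps between free modules are given by left multiplication by matrices. Since an epimorphism onto a free module splits, there is an epimorphism $A^n\to A^{n+1}$ exactly when there is a \emph{split} monomorphism $A^{n+1}\to A^n$. This lets us treat the two rank conditions together.

An algebra $A$ over a field is \emph{amenable} if, given a finite dimensional subspace $U$ and a real number $p>1$, some finite dimensional subspace $F$ has $\dim UF<p\dim F$. It is \emph{exhaustively amenable} if $F$ can also be made to contain any prescribed finite dimensional subspace (see \cite{Bartholdi, Elek}). We use the following analogue for general coefficients.

\begin{definition}
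An $R$-ring $A$ has the \emph{F\o lner property} if, for each finite $K\subseteq A$ and each $p>1$, there are $R$-submodules $F\cong R^l$ and $G\cong R^m$ of $A$ such that $F$ is a direct summand of $A$, $KF\subseteq G$, and $0<m<pl$.
\end{definition}

For an algebra over a field, this is the same as amenability. In one direction, take $K$ to be a basis of $U$; in the other, take $U$ to be the span of $K\cup\{1\}$ and $G:=UF$.

\begin{proposition}\label{transfer}
An $R$-ring $A$ with the F\o lner property inherits each of the two rank conditions from $R$.
\end{proposition}

\begin{proof}
Let $\phi:A^{n+1}\to A^n$ be a monomorphism. Choose $F$ and $G$ for the set $K$ of entries of its matrix and $p=(n+1)/n$. Then $\phi$ restricts to a monomorphism $F^{n+1}\to G^n$ of free $R$-modules with bases of sizes $(n+1)l>nm$. If $\phi$ has a left inverse, then so does the restriction: follow that inverse by a projection $A^{n+1}\to F^{n+1}$. Keeping only $nm+1$ coordinates, we obtain a monomorphism $R^{nm+1}\to R^{nm}$, which splits if $\phi$ does.
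\end{proof}

From now on, $E$ is a directed graph with a finite vertex set $E^0$, an edge set $E^1$, and source and range maps $s,r$. A \emph{path} is a vertex or a sequence $\alpha=e_1\cdots e_n$ of edges with $r(e_i)=s(e_{i+1})$; its length is $|\alpha|$. A \emph{cycle} is a closed path of positive length whose edges have distinct sources. Every edge of a closed path lies on a cycle, namely that edge followed by a shortest return path. We write $C$ for the set of vertices on cycles.

We say that $v$ \emph{reaches} $w$, written $v\geq w$, if some path runs from $v$ to $w$. This quasiorders the vertices, and it quasiorders the cycles through their vertices. An element $x$ of a quasiordered set is \emph{maximal} if $y\geq x$ implies $x\geq y$. A cycle is \emph{exclusive} if each cycle that meets it has the same edges. A vertex is \emph{regular} if it emits a finite, nonzero number of edges, and $\Reg(E)$ is the set of such vertices. Fix $V\subseteq\Reg(E)$. A set $Y\subseteq E^0$ is \emph{hereditary} if $T(Y)=Y$, and \emph{$V$-saturated} if it contains every $v\in V$ with $r(s^{-1}(v))\subseteq Y$. In particular, $X_\emptyset=T(C)$.

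Let $P_w$ be the set of paths ending at $w$, and let $P_w[i,j]$ consist of those with length between $i$ and $j$ inclusive.

\begin{definition}
A vertex $w$ is \emph{thin} if there is an integer $c$ such that $P_w$ has at most $c$ elements of each length. Otherwise $w$ is \emph{thick}.
\end{definition}

For a thin vertex $w$ and $n\geq k\geq 0$, we have
\begin{equation}\label{window}
|P_w[0,n+k]|\leq |P_w[k,n]|+2ck.
\end{equation}
If $P_w$ is infinite and $k$ is fixed, then $|P_w[k,n]|\to\infty$ as $n\to\infty$, so the ratio of the two cardinalities tends to $1$.

Thick vertices are handled by the next lemma. A family of paths $(\alpha_i)$ is \emph{prefix-free} if $\alpha_i$ is not an initial segment of $\alpha_j$ whenever $i\neq j$. A path counts as an initial segment of itself.

\begin{lemma}\label{greedy}
For any thick vertices $w_1,\dots,w_d$, not necessarily distinct, there is a prefix-free family $\alpha_1,\dots,\alpha_d$ with $r(\alpha_i)=w_i$.
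\end{lemma}

\begin{proof}
Pick $n_i$ such that at least $d$ paths of length $n_i$ end at $w_i$, and renumber so that $n_1\geq\cdots\geq n_d$. Choose $\alpha_i$ among these paths for $i=1,\dots,d$ in turn. Each earlier choice has just one initial segment of length $n_i$, so we can take $\alpha_i$ different from all of those segments.
\end{proof}

It remains to express $(\ast_V)$ in terms of thin vertices. Put
\[
W:=C\cup(E^0\setminus V),
\]
and let $Q$ be the set of paths that have no edge with source in $W$. The set $Q$ is finite, since a vertex outside $W$ emits finitely many edges and cannot occur twice on a path. For Theorems 1--3 we need only $V=\emptyset$, in which case $W=Q=E^0$.

\begin{lemma}\label{graph}
The following statements hold.
\begin{enumerate}[{\rm (i)}]
\item The only $V$-saturated set containing $W$ is $E^0$.
\item If $w$ lies on an exclusive maximal cycle, then at most one path of each length runs from $T(C)$ to $w$.
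\item If no maximal cycle is exclusive, then every vertex of $T(C)$ is thick.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A vertex outside such a set belongs to $V$, so it emits an edge whose range is again outside the set. Following these edges would produce a cycle disjoint from $C$.

(ii) Let $\omega$ be the cycle, based at $w$. By maximality, $w$ reaches the source of any path from $T(C)$ to $w$. Such a path is therefore a terminal segment of a closed path at $w$. By exclusivity, a closed path can leave a vertex of $\omega$ only along an edge of $\omega$. Hence our path is a terminal segment of a power of $\omega$, and its length determines it.

(iii) Each $v\in T(C)$ is reached from a maximal cycle. As that cycle is not exclusive, there are distinct cycles $\omega,\xi$ based at one vertex and a path $\mu$ from that vertex to $v$. For every $d$, the $d+1$ paths $\omega^i\xi\omega^{d-i}\mu$ with $0\leq i\leq d$ are distinct and have the same length.
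\end{proof}

\begin{proposition}\label{criterion}
Condition $(\ast_V)$ holds if and only if $W$ contains a thin vertex.
\end{proposition}

\begin{proof}
Suppose first that $W\not\subseteq T(C)$. We show that both statements are true. Let $w$ be maximal in $W\setminus T(C)$. If an edge $e$ of a path ending at $w$ had its source in $W$, that source would be in $W\setminus T(C)$. Maximality would give $w\geq s(e)$ and so place $e$ on a cycle, which is impossible. Thus $P_w\subseteq Q$, and $w$ is thin. Moreover, the vertices that do not reach $w$ form a hereditary set containing $C$, and this set is $V$-saturated because $w\notin V$. Hence $w\notin X_V$.

Now suppose that $W\subseteq T(C)$. Then $X_V=E^0$ by Lemma~\ref{graph}(i), so $(\ast_V)$ says that there is an exclusive maximal cycle. If there is none, all vertices of $W$ are thick by Lemma~\ref{graph}(iii). If $w$ lies on one, cut each path in $P_w$ at its first vertex in $W$. The first piece belongs to $Q$, and the second is determined by its length, by Lemma~\ref{graph}(ii). So $w$ is thin, with $c=|Q|$.
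\end{proof}

\section{Path rings}

The ring $RE$ is the free $R$-module on the paths of $E$. Paths commute with $R$, and the product $\alpha\beta$ is the concatenation if $r(\alpha)=s(\beta)$ and is zero otherwise. We first record what Lemma~\ref{greedy} means for this ring.

\begin{lemma}\label{double}
Let $Y$ be a set of thick vertices, and let $N$ be the $R$-span of the paths with source outside $Y$. There are $a,b\in RE$ such that the map $(RE)^2\to RE$, $(x,y)\mapsto ax+by$, has kernel $N\oplus N$.
\end{lemma}

\begin{proof}
List each $v\in Y$ twice to obtain a prefix-free family $(\alpha_v,\beta_v)_{v\in Y}$ with $\alpha_v,\beta_v\in P_v$. Put $a:=\sum\alpha_v$ and $b:=\sum\beta_v$. The map kills the basis elements $(\gamma,0)$ and $(0,\gamma)$ with $s(\gamma)\notin Y$. It sends the others to the paths $\alpha_{s(\gamma)}\gamma$ and $\beta_{s(\gamma)}\gamma$, which are all distinct because the family is prefix-free.
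\end{proof}

\begin{proof}[Proof of Theorem 1]
(i)$\implies$(ii). A matrix over $R$ acts separately on the coefficients of each path. If it is injective on $R^{n+1}$, it is therefore injective on $(RE)^{n+1}$. This gives the assertion about $R$, and the other is immediate.

(ii)$\implies$(iii). If $(\ast_\emptyset)$ fails, all vertices are thick by Proposition~\ref{criterion}. Lemma~\ref{double} with $Y=E^0$ then embeds $(RE)^2$ in $RE$.

(iii)$\implies$(i). Proposition~\ref{criterion} provides a thin vertex $w$. Let $K\subseteq RE$ be finite, and let $k$ bound the lengths of the paths occurring in its elements. If $P_w$ is finite, take $F=G$ to be its span. Otherwise take $F$ and $G$ to be the spans of $P_w[k,n]$ and $P_w[0,n+k]$, with $n$ large. In both cases $KF\subseteq G$. In view of \eqref{window}, $RE$ has the F\o lner property, and Proposition~\ref{transfer} applies.
\end{proof}

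\begin{proof}[Proof of Theorem 2]
We have just seen that (iv) implies the F\o lner property, which is (i). Proposition~\ref{transfer} gives (i)$\implies$(ii), and (ii)--(iv) are equivalent by Theorem~1.
\end{proof}

\begin{proof}[Proof of Theorem 3]
For exhaustive amenability, it is enough that each finite dimensional $U$ admit a constant $c_U$ and subspaces $F$ of arbitrarily large finite dimension with
\begin{equation}\label{bounded}
\dim UF\leq\dim F+c_U.
\end{equation}
Indeed, for any finite dimensional $Z$ we then have $\dim U(F+Z)\leq\dim(F+Z)+c_U+\dim UZ$, which is less than $p\dim(F+Z)$ for large $F$.

Let $S$ be the set of paths with source outside $X$. A finite graph without cycles has finitely many paths, so $S$ is infinite exactly when (ii) or (iii) holds. In that case, infinitely many paths start at some $v\notin X$, and hence at a maximal vertex $u\geq v$. Being maximal and on no cycle, $u$ receives no edges. Any set of paths starting at $u$ therefore spans a left ideal, and \eqref{bounded} holds with $c_U=0$.

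Assume now that $S$ is finite. Under (i), the algebra is nonzero and finite dimensional, hence exhaustively amenable. Under (iv), a vertex $w$ on an exclusive maximal cycle is thin, by Lemma~\ref{graph}(ii) and the finiteness of $S$. As $P_w$ is infinite, \eqref{window} shows that the spans of the sets $P_w[k,n]$ satisfy \eqref{bounded}, where $k$ bounds the lengths of the paths occurring in $U$.

Finally, suppose that $S$ is finite and that (i) and (iv) fail. Every vertex of $X$ is thick by Lemma~\ref{graph}(iii). Take $a,b$ from Lemma~\ref{double} with $Y=X$, and let $U$ be their span. Then
\[
\dim UF\geq 2\dim F-2|S|\geq\tfrac32\dim F\quad\text{whenever }4|S|\leq\dim F<\infty.
\]
Since $E$ has a cycle, $\K E$ has a subspace of dimension $4|S|$, and no $F$ containing it meets the requirement for $p=3/2$.
\end{proof}

\section{Relative Leavitt path rings}

The ring $L:=L_R^V(E)$ is obtained from $RE$ by adjoining elements $e^\ast$, for $e\in E^1$, that commute with $R$ and are subject to the relations
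\[
r(e)e^\ast=e^\ast=e^\ast s(e),\qquad e^\ast e=r(e),\qquad e^\ast f=0\quad (f\in E^1,\ f\neq e),
\]
\[
v=\sum_{s(e)=v}ee^\ast\quad (v\in V).
\]
Write $(e_1\cdots e_n)^\ast:=e_n^\ast\cdots e_1^\ast$ and $v^\ast:=v$. For paths $\beta$ and $\gamma$, the relations give
\begin{equation}\label{product}
\beta^\ast\gamma=\begin{cases}\gamma' & \text{if }\gamma=\beta\gamma',\\ (\beta')^\ast & \text{if }\beta=\gamma\beta',\\ 0 & \text{otherwise.}\end{cases}
\end{equation}
Hence $L$ is spanned over $R$ by the \emph{monomials} $\alpha\beta^\ast$ with $r(\alpha)=r(\beta)$. The following lemma lets us count paths in $L$ as we did in $RE$.

\begin{lemma}\label{corner}
Let $w$ be a vertex and $D$ a finite subset of $s^{-1}(w)$, with $D=\emptyset$ if $w\in V$. Put $q:=w-\sum_{e\in D}ee^\ast$.
\begin{enumerate}[{\rm (i)}]
\item Let $\alpha\beta^\ast$ be a monomial and $\gamma\in P_w$. Suppose that $|\gamma|\geq|\beta|$, or that $D$ contains every edge of $\beta$ with source $w$. Then $\alpha\beta^\ast\gamma q$ is zero or equals $\delta q$ for some $\delta\in P_w$ with $|\delta|\leq|\alpha|+|\gamma|$.
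\item The elements $\gamma q$, for $\gamma\in P_w$, are linearly independent over $R$, and any set of them spans a direct summand of the $R$-module $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is clear from \eqref{product} unless $\beta=\gamma e\beta''$ for an edge $e$. In that case $e\in D$, so $\beta^\ast\gamma q=(\beta'')^\ast e^\ast q=0$.

(ii) Let $\Omega$ consist of the infinite paths $e_1e_2\cdots$ and the finite paths that end outside $V$. Let $M$ be the free $R$-module on $\Omega\times\mathbb Z$. We make $L$ act on the left of $M$ by $R$-module endomorphisms. The ring $R$ multiplies coefficients on the left, a vertex $v$ fixes $(x,j)$ when $s(x)=v$, and
\[
e\cdot(x,j):=(ex,j+1),\qquad e^\ast\cdot(ex,j):=(x,j-1)\qquad\text{when }r(e)=s(x).
\]
In all other cases, $v$, $e$, and $e^\ast$ send a basis element to zero. The defining relations are satisfied; the one at $v\in V$ holds because each member of $\Omega$ with source $v$ has a first edge.

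Choose $x\in\Omega$ with source $w$ by following edges for as long as the current vertex is in $V$. Thus $x=w$ if $w\notin V$, and so $q$ fixes $(x,0)$ in every case. The $R$-module map $L\to M$, $a\mapsto a\cdot(x,0)$, sends the elements $\gamma q$ to the distinct basis elements $(\gamma x,|\gamma|)$. They are therefore independent. The span of any set of them is mapped isomorphically onto a direct summand of $M$, so it is a direct summand of $L$.
\end{proof}

\begin{lemma}\label{descent}
A matrix $B$ over $R$ that is injective on $R^n$ is injective on $L^n$.
\end{lemma}

\begin{proof}
Suppose not. Choose a nonzero $\mathbf a\in L^n$ with $B\mathbf a=0$ whose entries are combinations of monomials $\alpha\beta^\ast$ with $|\beta|\leq h$, where $h$ is as small as possible. After multiplying on the right by a suitable vertex $w$, we may assume that $\mathbf a=\mathbf aw$. If $h=0$, put $D:=\emptyset$. If $h>0$, then \eqref{product} and the minimality of $h$ force $\mathbf ae=0$ for every edge $e$. It follows that $w\notin V$, since otherwise $\mathbf a=\sum_{s(e)=w}\mathbf aee^\ast=0$. In this case, let $D$ consist of the edges with source $w$ that occur in the paths $\beta$.

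Either way $\mathbf a=\mathbf aq$, with $q$ as in Lemma~\ref{corner}. Part (i) of that lemma, with $\gamma=w$, gives $\mathbf a=\sum_{\delta\in P_w}\mathbf c_\delta\,\delta q$ for some $\mathbf c_\delta\in R^n$. Since $\delta q$ commutes with $R$, part (ii) gives $B\mathbf c_\delta=0$ for every $\delta$. Hence $\mathbf a=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems 4 and 5]
(i)$\implies$(ii). By Lemma~\ref{descent}, the matrix of a monomorphism $R^{n+1}\to R^n$ defines a monomorphism $L^{n+1}\to L^n$. A left inverse over $R$ remains one over $L$. So each rank condition passes from $L$ to $R$, and the rest of (ii) is immediate.

(ii)$\implies$(iii). Assuming that $(\ast_V)$ fails, we construct a split monomorphism $L^2\to L$, which contradicts (ii) in both theorems. For $v\in V$, the mutually inverse maps $x\mapsto(e^\ast x)_e$ and $(x_e)_e\mapsto\sum ex_e$ show that
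\begin{equation}\label{expand}
vL\cong\bigoplus_{s(e)=v}r(e)L.
\end{equation}
Consider the vertices $v$ for which $vL$ is isomorphic to a finite direct sum of modules $wL$ with $w\in W$. By \eqref{expand}, they form a $V$-saturated set containing $W$, which must be $E^0$ by Lemma~\ref{graph}(i). Since $L=\bigoplus_{v\in E^0}vL$, we obtain
\[
L^2\cong w_1L\oplus\cdots\oplus w_dL\qquad\text{with }w_1,\dots,w_d\in W.
\]
The $w_i$ are thick by Proposition~\ref{criterion}, so Lemma~\ref{greedy} provides a prefix-free family of paths $\alpha_i\in P_{w_i}$. By \eqref{product}, $\alpha_i^\ast\alpha_i=w_i$ and $\alpha_i^\ast\alpha_j=0$ for $i\neq j$. The map $\bigoplus w_iL\to L$, $(x_i)_i\mapsto\sum\alpha_ix_i$, therefore has the left inverse $y\mapsto(\alpha_i^\ast y)_i$.

(iii)$\implies$(i). Proposition~\ref{criterion} provides a thin vertex $w\in W$. Let $K\subseteq L$ be finite, and express its elements by finitely many monomials $\alpha\beta^\ast$, say with $|\alpha|,|\beta|\leq k$. If $P_w$ is infinite, put $D:=\emptyset$, so that $q=w$, and take $F$ and $G$ to be the spans of $P_w[k,n]$ and $P_w[0,n+k]$, with $n$ large. If $P_w$ is finite, then $w\notin C$ and hence $w\notin V$. In this case, let $D$ consist of the edges with source $w$ that occur in the paths $\beta$, and take $F=G$ to be the span of $P_wq$.

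In both cases, Lemma~\ref{corner} shows that $KF\subseteq G$ and that $F$ and $G$ are direct summands of $L$, free on the indicated sets. In view of \eqref{window}, $L$ has the F\o lner property, and Proposition~\ref{transfer} completes the proof.
\end{proof}

The argument also recovers \cite[Theorem~4.12]{LO}, whose amenability criterion is due to Ara, Li, Lled\'o, and Wu \cite{ALLW} when $V=\Reg(E)$.

\begin{corollary}
If $R$ is a field, then all the statements in Theorems 4 and 5 are equivalent to the amenability of $L$.
\end{corollary}

\begin{proof}
We showed above that $(\ast_V)$ implies the F\o lner property. Conversely, that property implies both rank conditions by Proposition~\ref{transfer}.
\end{proof}

We end with a graph that displays both halves of the argument.

\begin{example}
Let $E$ have two vertices $u,w$, an edge $g$ from $u$ to $w$, and two loops $e,f$ at $w$. Then $u$ is thin and $w$ is thick. For $V=\emptyset$, we have $u\in W$. The left ideal $uR$ of the path ring and the left ideal $(u-gg^\ast)R$ of the Cohn path ring serve as $F=G$ for every $K$, so both rings inherit the rank conditions from $R$. For the Leavitt path ring $L$, we have $W=\{w\}$ and $L^2\cong(wL)^4$. The prefix-free family $ee,ef,fe,ff$ embeds $L^2$ in $L$ as a direct summand.
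\end{example}

\end{document}
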